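\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[bookmarks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\im}{\operatorname{Im}}
\allowdisplaybreaks[1]

\begin{document}

\title[Commutative algebras of Toeplitz operators]{Commutative algebras of Toeplitz operators on a single weighted Bergman space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $\alpha>-1$ and let $u$ be a continuous real function on the unit disk that has a band of smooth connected level curves. We determine when the Toeplitz operators with symbols $b\circ u$ all commute on the weighted Bergman space $A^2_\alpha$. For $\alpha\neq0$ this happens exactly when $u$ is invariant under a one-parameter group of automorphisms. For $\alpha=0$ there are exactly two further possibilities: $u$ is constant on the conformal images of a family of confocal ellipses, or of confocal parabolas. In each case we also find all Toeplitz operators in the commutant. The earlier classification of Grudsky, Quiroga-Barranco and Vasilevski assumes commutativity for all weights at once.
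\end{abstract}
\maketitle

\section{Introduction}

Let $\D$ be the open unit disk and $\mathrm{d}A$ the area measure. Fix $\alpha>-1$ and put $\omega(z)=(1-|z|^2)^\alpha$. The weighted Bergman space $A^2_\alpha$ is the space of analytic functions in $L^2(\D,\omega\,\mathrm{d}A)$. For $f\in L^\infty=L^\infty(\D)$, the Toeplitz operator $T_f$ is the compression to $A^2_\alpha$ of multiplication by $f$. The operator $T_f$ determines its symbol $f$.

Brown and Halmos \cite{BH} found all commuting pairs of Toeplitz operators on the Hardy space. On Bergman spaces one would similarly like to know what commutativity says about the symbols. The following answers are known.
\begin{enumerate}
\item On $A^2_0$, a Toeplitz operator commuting with a nonscalar analytic one is analytic (Axler, \v{C}u\v{c}kovi\'c and Rao \cite{ACR}), and the Brown--Halmos theorem holds for harmonic symbols (Axler and \v{C}u\v{c}kovi\'c \cite{AC}). See \cite{LT,BLY} for later work in this direction.
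\item On $A^2_0$, a Toeplitz operator commuting with a nonscalar radial one is radial (\v{C}u\v{c}kovi\'c and Rao \cite{CR}). Le \cite{Le08,Le17} described the Toeplitz commutants of diagonal Toeplitz operators on the ball.
\item The symbols invariant under a one-parameter group of automorphisms of $\D$ give commuting Toeplitz operators on every $A^2_\alpha$ (Vasilevski, and Grudsky, Karapetyants and Vasilevski; see \cite{Vas}).
\item Conversely, if a sufficiently rich self-adjoint space of smooth symbols gives commuting Toeplitz operators on \emph{every} $A^2_\alpha$, then the symbols are invariant under such a group (Grudsky, Quiroga-Barranco and Vasilevski \cite{GQV}).
\end{enumerate}

The proof of (4) lets $\alpha$ tend to infinity, so it gives no information about any one space, in particular about the classical space $A^2_0$. In this paper we obtain a converse to (3) for each fixed $\alpha$. To our knowledge it is the first such result. It turns out that (3) lists all possibilities when $\alpha\ne0$, but not when $\alpha=0$.

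For a continuous function $u:\D\to\R$ put
\[
\mathfrak T_\alpha(u)=\{T_{b\circ u}: b\text{ a bounded Borel function on }\R\}.
\]
If $u$ is bounded, then $\mathfrak T_\alpha(u)$ is commutative as soon as the operators $T_u,T_{u^2},T_{u^3},\dots$ commute, because they span a weakly dense subspace together with $I$. By a \emph{crosscut} we mean a simple arc in $\D$ whose two ends converge to points of the unit circle, possibly to the same point.

\begin{definition}
A continuous function $u:\D\to\R$ is \emph{admissible} if there is an open interval $I\subset u(\D)$ such that $u$ is $C^\infty$ with nonvanishing gradient on $u^{-1}(I)$, and each level set $\Gamma_t=u^{-1}(t)$, $t\in I$, is a Jordan curve or a crosscut.
\end{definition}

The interval $I$ may be arbitrarily short. Outside $u^{-1}(I)$ only continuity is assumed.

A \emph{pencil family} is the family of orbits of a nontrivial one-parameter group of automorphisms of $\D$. Next let $\varphi$ map $\D$ conformally onto one of the domains
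\[
\{w:|\im\arccos w|<y_1\},\qquad \{w:|\im\sqrt w|<y_1\}\qquad(0<y_1<\infty).
\]
These are the insides of an ellipse and of a parabola. The level sets of $|\im\arccos\varphi|$, respectively of $|\im\sqrt\varphi|$, form a \emph{conic family}. They are the preimages of the ellipses or parabolas confocal with the boundary, together with the preimage of the focal segment or ray. Pencil families and conic families will be called \emph{model families}.

\begin{theorem}\label{thm1}
Let $\alpha\neq0$. Suppose $u$ is admissible, or that $u$ is real-analytic and has a finite limit at some point of the unit circle. Then $\mathfrak T_\alpha(u)$ is commutative if and only if $u$ is constant on the curves of a pencil family.
\end{theorem}

\begin{theorem}\label{thm2}
Let $u$ be admissible. Then $\mathfrak T_0(u)$ is commutative if and only if $u$ is constant on the curves of a pencil family or of a conic family.
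\end{theorem}

We also compute the Toeplitz commutants of these families (Proposition \ref{model}). This gives the following classification of algebras of symbols.

\begin{corollary}\label{cor}
Let $\mathcal A$ be a subalgebra of $L^\infty$ containing an admissible function. The operators $T_f$, $f\in\mathcal A$, commute on $A^2_\alpha$ if and only if all $f\in\mathcal A$ are constant on the curves of one pencil family, or $\alpha=0$ and they are all constant on the curves of one conic family.
\end{corollary}

For such algebras, then, commutativity for one weight $\alpha\ne0$ implies commutativity for all weights, while commutativity for $\alpha=0$ does not. Our hypotheses differ in kind from those of \cite{GQV}: we use a single weight, but an algebra of symbols in place of a linear space.

That the ellipses give commuting operators comes down to the classical orthogonality of Chebyshev polynomials on confocal ellipses (Walsh \cite{Wal}). Szeg\H{o} \cite{Sze} classified the polynomial systems that are orthogonal on a family of closed curves, and doubly orthogonal systems of analytic functions are studied in \cite{GPS}. These works are the closest precedents for the part of Theorem \ref{thm2} concerning closed curves. We do not use their results.

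Section \ref{s2} treats the model families. In Section \ref{s3} we show that commutativity passes to the Bergman space of any thin band $\{|u-t|<\epsilon\}$. The width $\epsilon$ then plays the role that $1/\alpha$ plays in \cite{GQV}, and we obtain two differential equations for $u$. The second equation is empty when $\alpha=0$, and that case needs the global argument of Section \ref{s4}.

\section{Commuting with the model operators}\label{s2}

Write $s=x+iy$. The curves of a model family are the images of horizontal lines under an analytic map $z(s)$, which we now describe. Below, $\mathrm{d}\xi$ is counting measure or Lebesgue measure according as the set $\Xi$ is discrete or not.

For a pencil family, $z(s)$ is $e^{-is}$ on $\{y<0\}$ followed by an automorphism, or a conformal map of $\{y<0\}$ or of a horizontal strip onto $\D$. The group acts by $s\mapsto s+\tau$. Let $Y$ be the range of $y$. For $h\in A^2_\alpha$ put $k=(h\circ z)(z')^{1+\alpha/2}$. Then
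\[
k(s)=\int_\Xi\hat k(\xi)e^{-i\xi s}\dd\xi,
\]
where $\Xi$ is $\{j+1+\alpha/2:j=0,1,\dots\}$, $(0,\infty)$ or $\R$, respectively. Put $n(\xi,y)=m(y)e^{2\xi y}$, where $m=((1-|z|^2)/|z'|)^\alpha$ depends only on $y$. This is the usual diagonalization from \cite{Vas}.

For a conic family we take $\alpha=0$ and $z(s)=\varphi^{-1}(p(s))$ on $\{|y|<y_1\}$, where $p(s)=\cos s$ or $p(s)=s^2$. The map $h\mapsto k=(h\circ z)z'$ takes $A^2_0$ onto the odd analytic functions on this strip that are square integrable (for the ellipse: $2\pi$-periodic and square integrable over a period). Thus $\hat k$ is odd, and it is determined by its restriction to $\Xi=\{1,2,\dots\}$ or $\Xi=(0,\infty)$. Put $Y=(0,y_1)$ and $n(\xi,y)=2\cosh 2\xi y$.

In all cases Plancherel's theorem gives
\[
\langle T_{b(y)}h,h\rangle=2\pi\int_\Xi|\hat k(\xi)|^2\int_Yb(y)n(\xi,y)\dd y\dd\xi .
\]
Hence $h\mapsto\hat k$ is a unitary map onto a weighted $L^2$ space over $\Xi$, and it turns $T_{b(y)}$ into multiplication by
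\begin{equation}\label{mult}
\int_Yb(y)n(\xi,y)\dd y\Big/\int_Yn(\xi,y)\dd y .
\end{equation}

\begin{proposition}\label{model}
Consider a pencil family with any $\alpha$, or a conic family with $\alpha=0$. The Toeplitz operators whose symbols are constant on its curves commute. Conversely, let $J\subset Y$ be a nondegenerate compact interval and let $f\in L^\infty$. If $T_f$ commutes with $T_{1_J(y)}$ and $T_{y1_J(y)}$, then $f$ is almost everywhere equal to a function of $y$.
\end{proposition}

\begin{proof}
The first assertion follows from \eqref{mult}. For the second, the quotient of the multipliers of $T_{y1_J(y)}$ and $T_{1_J(y)}$ is the mean of $y$ for the measure $n(\xi,y)\dd y$ on $J$. Its derivative in $\xi$ is the covariance of $y$ and $\partial_\xi\log n$. This is positive, since $\partial_\xi\log n$ increases strictly with $y$. So the two operators generate the von Neumann algebra of all multipliers, which is maximal abelian. Therefore $T_f$ is a multiplier.

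For a pencil family it follows that $T_f$ commutes with the translations $k\mapsto k(\cdot+\tau)$. So $f$ and its translates have the same Toeplitz operator, and $f$ is a function of $y$.

For a conic family, $T_f$ commutes with $\partial_s^2$. Regard $f$ as a function on $\{y>0\}$ that vanishes for $y>y_1$; for the ellipse, $x$ is taken modulo $2\pi$. If $k_1,k_2$ are in the domain of $\partial_s^2$, then
\[
0=\iint f\,(k_1''\bar k_2-k_1\overline{k_2''})\dd x\dd y=-i\iint f\,\partial_x\partial_y(k_1\bar k_2)\dd x\dd y .
\]
Let $k_0=\sin s$ for the ellipse and $k_0=se^{-s^2}$ for the parabola, and take for $k_1,k_2$ products of $k_0$ with polynomials in $p$. We see that the distribution
\[
\psi\mapsto\iint f\,\partial_x\partial_y\big(|k_0|^2\,\psi\circ p\big)\dd x\dd y
\]
on the $w$-plane annihilates all polynomials in $w,\bar w$. It has compact support or decays exponentially. Its Fourier transform is therefore real-analytic with zero Taylor series, and the distribution vanishes. On $\{y>0\}$ the map $p$ is injective and $k_0\neq0$, so $\partial_x\partial_yf=0$ there. Thus $\partial_xf$ is independent of $y$. It vanishes for $y>y_1$, hence everywhere.
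\end{proof}

\section{Commuting on a weighted Bergman space}\label{s3}

In this section $\alpha>-1$ is arbitrary, $u$ is continuous, and $\mathfrak T_\alpha(u)$ is commutative. Let $\M$ be the abelian von Neumann algebra that it generates.

\begin{lemma}\label{band}
Let $J$ be an open interval with $U=u^{-1}(J)\ne\emptyset$. Let $\mathcal H$ be the closure of $A^2_\alpha|_U$ in $L^2(U,\omega\,\mathrm{d}A)$, and let $P$ be the projection onto $\mathcal H$. For every bounded real Borel function $b$ on $J$ there is a self-adjoint $X_b\in\M$ such that
\[
P(b(u)h)=(X_bh)|_U\qquad(h\in A^2_\alpha).
\]
If $c$ is another such function, then $\langle P(b(u)h),P(c(u)h)\rangle$ is real for all $h\in\mathcal H$.
\end{lemma}

\begin{proof}
In $\M$ we have $\pm T_{b(u)1_U}\le\|b\|_\infty T_{1_U}$. So $T_{b(u)1_U}=T_{1_U}X_b$ for a self-adjoint $X_b\in\M$. This says that $b(u)h-X_bh$ is orthogonal to $\mathcal H$. For $h\in A^2_\alpha$ the inner product in question equals $\langle T_{1_U}X_cX_bh,h\rangle$, which is real. The general case follows by density.
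\end{proof}

\begin{definition}
A point $z_0\in\D$ is \emph{exposed} if $u$ is $C^\infty$ near $z_0$, $u_z(z_0)\ne0$, and the normal to the level curve at $z_0$ contains points $w$ arbitrarily near $z_0$ with the following property. For some $\epsilon>0$, the point $w$ lies in the unbounded component of the complement in $\C$ of the closure of $\{|u-u(z_0)|<\epsilon\}$.
\end{definition}

\begin{proposition}\label{local}
Let $V_0$ be an open set of exposed points.
\begin{enumerate}
\item The function $\theta=u_{z\bar z}/|u_z|^2$ is constant along the level curves of $u$ in $V_0$.
\item If $\alpha\neq0$ and $u$ is harmonic in $V_0$, then $(1-|z|^2)|u_z|$ is constant along these curves.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: two tangential operators.} On $V_0$ put $D=u_{\bar z}^{-1}\partial_{\bar z}$ and $W=u_z^{-1}\partial_z$. The formal adjoint of $D$ for the measure $\omega\,\mathrm{d}A$ is $D^*=-W-q$, where $q=\omega^{-1}\partial_z(\omega/u_z)$. The vector field $Z=D-W$ does not vanish and satisfies $Zu=0$. A direct computation gives $[D,W]=\theta Z$. Hence
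\[
L:=D+D^*=Z-q,\qquad L_1:=[D,L]=[D,D^*]=-\theta Z-Dq .
\]
Both operators are formally symmetric and commute with multiplication by functions of $u$. Moreover,
\begin{equation}\label{bracket}
[L,L_1]=-(Z\theta)Z+\kappa
\end{equation}
for a smooth function $\kappa$. If $u$ is harmonic, then $\theta=0$ and $\kappa=-Z(Dq)$, where
\[
Dq=\frac{(\log\omega)_{z\bar z}}{|u_z|^2}=\frac{-\alpha}{(1-|z|^2)^2|u_z|^2}.
\]
So it suffices to prove that $[L,L_1]=0$.

\emph{Step 2: test functions.} Fix $z_0\in V_0$. We may assume $u(z_0)=0$. Take $w$ as in the definition of an exposed point, so near $z_0$ that the closed disk with center $w$ and radius $2|z_0-w|$ lies in $V_0$, and that $z_0$ is the unique, nondegenerate, nearest point of $\{u=0\}$ to $w$. Put $e(z)=(z_0-w)/(z-w)$. Let $V\not\ni w$ be a small neighborhood of $z_0$ with smooth coordinates $(x,u)$ centered at $z_0$. Then
\[
-Cx^2-C|u|\le\log|e|\le-cx^2+C|u|\qquad\text{on }V
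\]
with $c,C>0$. Fix a real $\eta\in C_c^\infty(V)$ equal to $1$ near $z_0$. For small $\epsilon$, the function $|e|$ is bounded by a fixed constant less than $1$ on $\{|u|<\epsilon,\ \eta\ne1\}$.

Let $N$ be a large integer and $\epsilon=N^{-5}$. We use the notation of Lemma \ref{band} with $J=(-\epsilon,\epsilon)$, and all norms are taken in $L^2(U,\omega\,\mathrm{d}A)$. Put $e_N=c_Ne^N$ and $v=\eta e_N$, where $c_N>0$ is chosen so that $\|v\|=1$. Then $c_N\asymp N^{1/4}\epsilon^{-1/2}$. For a fixed $a\in C_c^\infty(V)$,
\begin{equation}\label{gauss}
a=O(|x|^m+|u|)\quad\Longrightarrow\quad\|ae_N\|=O(N^{-m/2}+\epsilon).
\end{equation}

For every polynomial $r(z)$, Runge's theorem gives $re_N\in\mathcal H$ when $N$ is large, since the only finite pole is at $w$. Also $\|(1-\eta)re_N\|$ is exponentially small in $N$. In particular $\|v-Pv\|$ is exponentially small. Given $a\in C_c^\infty(V)$, Taylor expansion along the curve $\{u=0\}$ provides a polynomial $r(z)$ with $a-r=O(|x|^{10}+|u|)$. So \eqref{gauss} gives $\|(1-P)ae_N\|=O(\epsilon)$. Now $D^{*j}v=\sum_{i\le j}N^ia_{ij}e_N$ with fixed $a_{ij}\in C_c^\infty(V)$. Therefore
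\begin{equation}\label{near}
\|D^{*j}v\|=O(N^j),\qquad\|(1-P)D^{*j}v\|=O(\epsilon N^j).
\end{equation}

\emph{Step 3: the commutation relation.} Let $\beta\in C^1[-1,1]$ vanish at $\pm1$, and let $g\in C_c^\infty(V)$. The function $\beta(u/\epsilon)g1_U$ is Lipschitz with compact support, so its image under $D^*$ is orthogonal to all analytic functions. This means that
\begin{equation}\label{parts}
P\big(\beta'(u/\epsilon)g\big)=\epsilon P\big(\beta(u/\epsilon)D^*g\big).
\end{equation}
Now fix $\beta(t)=\frac{15}{8}(1-t^2)^2$. Its mean on $[-1,1]$ is $1$, so $\beta-1$ has a primitive vanishing at $\pm1$. Applying \eqref{parts} to this primitive gives
\[
P(\beta(u/\epsilon)g)=Pg+O(\epsilon\|D^*g\|).
\]
Both $\beta$ and $\beta'$ vanish at $\pm1$. So \eqref{parts} and \eqref{near} yield
\begin{align*}
P(\beta'(u/\epsilon)v)&=\epsilon\,\big(D^*v+O(\epsilon N^2)\big),\\
P(\beta''(u/\epsilon)v)&=\epsilon^2\big(D^{*2}v+O(\epsilon N^3)\big).
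\end{align*}
By Lemma \ref{band} applied to $Pv$, the inner product of the two left sides is real up to an exponentially small error. Hence
\[
\im\langle D^*v,D^{*2}v\rangle=O(\epsilon N^4)=O(1/N).
\]

The function $Dv$ and its derivatives are exponentially small. Up to such errors, $D^*v=Lv$ and $D^{*2}v=L^2v-L_1v$. The operators $L$ and $L_1$ commute with functions of $u$, so they are symmetric on $C_c^\infty(V)$ for the inner product of $L^2(U,\omega\,\mathrm{d}A)$. Thus $\langle Lv,L^2v\rangle$ is real, and
\[
\langle[L,L_1]v,v\rangle=-2i\im\langle Lv,L_1v\rangle=O(1/N).
\]

Up to an exponentially small error, $Zv=Nv/(u_z(z-w))$. By \eqref{gauss}, $\langle av,v\rangle\to a(z_0)$ for smooth $a$. So the term of order $N$ coming from \eqref{bracket} shows that $(Z\theta)(z_0)=0$. As $z_0$ was arbitrary, $Z\theta=0$ in $V_0$. The same estimate now gives $\kappa(z_0)=0$.
\end{proof}

If $\theta=\Theta(u)$ on an open set, then $\Psi(u)$ is harmonic there whenever $\Psi''+\Theta\Psi'=0$. On a slightly smaller interval of values, we may take $\Psi$ to be the restriction of an increasing diffeomorphism of $\R$. Replacing $u$ by $\Psi(u)$ changes neither $\mathfrak T_\alpha(u)$ nor the exposed points. We call this \emph{reparametrizing} $u$.

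\begin{lemma}\label{killing}
Let $u$ be harmonic with nonvanishing gradient on a domain $V\subset\D$. If $(1-|z|^2)|u_z|$ is constant along its level curves, then these curves are arcs of the curves of one pencil family.
\end{lemma}

\begin{proof}
Let $s=x+iy$ be a local analytic coordinate with $y=u$. Since $|s'|=2|u_z|$, the density of the hyperbolic metric in this coordinate does not depend on $x$. So small translations in $x$ are local hyperbolic isometries, and they extend to automorphisms of $\D$. Thus the analytic vector field $(2iu_z)^{-1}\partial_z$ agrees with the generator of a one-parameter group on an open set, and hence on $V$.
\end{proof}

The next lemma puts an admissible function in normal form.

\begin{lemma}\label{cases}
Let $u$ be admissible. After a possible change of sign and a reparametrization, there is an interval $J=(-\delta,\delta)$ such that $u$ is harmonic with nonvanishing gradient on $U=u^{-1}(J)$, all points of $U$ are exposed, and one of the following holds for all $t\in\bar J$.
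\begin{enumerate}
\item[(A)] $\Gamma_t$ is a Jordan curve in $\D$ with interior $\{u<t\}$.
\item[(B)] Both ends of $\Gamma_t$ are at a point $\zeta_0$ independent of $t$, and the Jordan curve $\Gamma_t\cup\{\zeta_0\}$ has interior $\{u<t\}$.
\item[(C)] $\Gamma_t$ is a crosscut with two distinct ends.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\in I$ the set $\D\setminus\Gamma_t$ has two components, which must be $\{u<t\}$ and $\{u>t\}$. Suppose that the closure of some $\Gamma_{t_0}$ is a Jordan curve. We may assume that its interior is $\{u<t_0\}$. For $t<t_0$ in $I$, the closure of $\Gamma_t$ is then a Jordan curve with interior $\{u<t\}$, and it can meet the unit circle only where $\overline{\Gamma}_{t_0}$ does. If one of these curves lies in $\D$, so do all those inside it. Hence (A) or (B) holds on a subinterval. If there is no such $t_0$, then (C) holds.

In each case $\{u>t\}$ is connected and contains $B\cap\D$ for some disk $B$ centered on the unit circle. So $\{u>t+\epsilon\}$ lies in the unbounded component of the complement of the closure of $\{|u-t|<\epsilon\}$, and the points of $\Gamma_t$ are exposed. Since the level curves are connected, Proposition \ref{local}(1) shows that $\theta$ is a function of $u$. It remains to reparametrize $u$.
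\end{proof}

\begin{lemma}\label{global}
In the setting of Lemma \ref{cases}, suppose that the curves $\Gamma_t$, $t\in J$, lie on curves of a pencil family, or that $\alpha=0$ and they lie on curves of a conic family. Then $u$ is constant on every curve of that family.
\end{lemma}

\begin{proof}
Each $\Gamma_t$ is closed in $\D$ and has no endpoint in $\D$, so it is a whole curve of the family. Hence $U$ is a band of such curves, on which the parameter $y$ of Section \ref{s2} is a strictly monotone function of $u$. So $\mathfrak T_\alpha(u)$ contains two operators of the kind used in Proposition \ref{model}. Apply that proposition to $f=\arctan u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Sufficiency is contained in Proposition \ref{model}. For admissible $u$, necessity follows from Lemma \ref{cases}, Proposition \ref{local}(2), and Lemmas \ref{killing} and \ref{global}.

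Now let $u$ be real-analytic and nonconstant, with limit $c$ at a boundary point $\zeta_0$. We may assume that $\sup u>c$. Choose a regular value $t\in(c,\sup u)$, and a disk $B$ centered at $\zeta_0$ with $\sup_{B\cap\D}u<t$. Let $G$ be the component of $\{u<t\}$ containing $B\cap\D$, and pick $z_0\in\D\cap\partial G$. In a small box $V$ about $z_0$ with coordinates $(x,u)$, the lower half $V\cap\{u<t\}$ lies in $G$. Join it to $B\cap\D$ by a path in $G$. On this path and on $B\cap\D$ we have $u\le t'$ for some $t'<t$. It follows that all points of $V\cap\{u>t'\}$ are exposed.

By Proposition \ref{local}, a local reparametrization and Lemma \ref{killing}, the generator of a one-parameter group annihilates $u$ on an open set. By analyticity it annihilates $u$ on $\D$.
\end{proof}

\section{Commuting on the unweighted Bergman space}\label{s4}

Throughout this section $\alpha=0$, the family $\mathfrak T_0(u)$ is commutative, and $u$, $J$, $U$ are as in Lemma \ref{cases}. By Lemma \ref{global}, we have to show that the curves $\Gamma_t$, $t\in J$, belong to a model family. We write $A^2(G)$ for the unweighted Bergman space of a domain $G$, and $K$ for the reproducing kernel of $A^2_0=A^2(\D)$. We shall use the Farrell--Markushevich theorem: the polynomials are dense in $A^2(G)$ if $G$ is a bounded Jordan domain \cite[Chapter I]{Gai}.

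Let $\Sigma=\{|y|<\delta\}$, and let $s=x+iy$ be a possibly multivalued analytic function on $U$ with $y=u$. Then $x$ is strictly monotone along each $\Gamma_t$. In case (A), after multiplying $u$ by a positive constant, $s$ maps $U$ conformally onto $\Sigma/2\pi\mathbb Z$. In cases (B) and (C) the set $U$ is simply connected, and $s$ maps it conformally onto a domain $S\subset\Sigma$ whose horizontal sections $S_y$ are intervals.

Let $z(s)$ be the inverse map and put $k_h=(h\circ z)z'$. The map $h\mapsto k_h$ preserves $L^2$ norms over $U$, and we use it as an identification. Since $K(z,z)=\pi^{-1}(1-|z|^2)^{-2}$, Lemma \ref{killing} gives the following criterion:
\begin{equation}\label{crit}
\text{if $K(z(s),z(s))|z'(s)|^2$ depends only on $y$, the $\Gamma_t$ lie in a pencil family.}
\end{equation}

\begin{lemma}\label{caseC}
In case \emph{(C)} the curves $\Gamma_t$ belong to a pencil family.
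\end{lemma}

\begin{proof}
Here $U$ is a Jordan domain, so $A^2_0|_U$ is dense in $A^2(U)=A^2(S)$. Let $X\in\M$ be the operator $X_b$ of Lemma \ref{band} for $b(y)=y$. It is not scalar, because the compression of $y$ to $A^2(S)$ is not.

\emph{Step 1: extending $X$ to $L^2(S)$.} Functions $b(y)k$, with $b\in C_c^\infty(J)$ and $k\in A^2(\Sigma)$, span a dense subspace of $H^1_0(\Sigma)$. Indeed, if $g(x)$ has a compactly supported Fourier transform, we expand $b(y)g(x)=b(y)g(s-iy)$ in a Taylor series about $s$. Consequently the functions $b(y)h$, with $b$ bounded and $h\in A^2_0$, span a dense subspace of $L^2(S)$.

As in Bram's lifting theorem \cite{Bram}, put
\[
\tilde X\sum b_i(y)h_i=\sum b_i(y)Xh_i.
\]
The operator $X'=(\|X\|^2-X^2)^{1/2}$ commutes with $\mathfrak T_0(u)$, and so does $X$. Hence
\[
\|X\|^2\Big\|\sum b_ih_i\Big\|^2-\Big\|\sum b_iXh_i\Big\|^2=\Big\|\sum b_iX'h_i\Big\|^2\ge0 .
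\]
So $\tilde X$ is a well defined bounded self-adjoint operator on $L^2(S)$. It leaves $A^2(S)$ invariant and acts there as the compression of $y$. It commutes with functions of $y$, so it is a direct integral of self-adjoint operators $X^y$ on $L^2(S_y)$.

\emph{Step 2: $\tilde X$ commutes with derivatives.} The identity $\bar\partial\tilde Xv=\tilde X\bar\partial v$ on $S$ is clear for $v=b(y)k$ as above. By density it holds for all $v\in C_c^\infty(\Sigma)$, restricted to $S$. Now let $v\in C_c^\infty(S)$ and extend all functions by zero. Taking adjoints, we obtain $\partial\tilde Xv=\tilde X\partial v$ in the sense of distributions on all of $\Sigma$. Since $\tilde Xv$ vanishes near $\partial\Sigma$, Plancherel's theorem gives $\tilde Xv\in H^1(\C)$. Its gradient vanishes almost everywhere off $S$. Therefore
\begin{equation}\label{der}
\partial_x\tilde Xv=\tilde X\partial_xv,\qquad\partial_y\tilde Xv=\tilde X\partial_yv\qquad\text{on }\Sigma,\quad v\in C_c^\infty(S).
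\end{equation}

\emph{Step 3: $\tilde X$ is a Fourier multiplier.} Apply the first identity in \eqref{der} to a countable family of products $b(y)g(x)$. We find that for almost every $y$, the operator $X^y$ commutes with $\mathrm{d}/\mathrm{d}x$ on the domain $H^1_0(S_y)$. Taking adjoints, it also commutes with $\mathrm{d}/\mathrm{d}x$ on $H^1(S_y)$.

Suppose that $S_y$ is bounded above. Then the functions $e^{nx}$, $n\geq1$, are eigenvectors of $X^y$. No two of them are orthogonal, and they span a dense subspace, so $X^y$ is scalar. The same holds if $S_y$ is bounded below. If this happened for a set of $y$ of positive measure, then for each $h$ the function $Xh$ would be a constant multiple of $h$ on some level curve, and hence on $\D$. Then $X$ would be scalar, which it is not.

So $S_y=\R$ for almost every $y$, and $L^2(S)=L^2(\Sigma)$. Each $X^y$ is then a Fourier multiplier $m(\xi,y)$ in $x$. The second identity in \eqref{der}, applied to products $b(y)g(x)$, shows that $m$ does not depend on $y$.

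\emph{Step 4.} For $k,k_1\in A^2(\Sigma)\subset A^2(S)$ we have $\langle\tilde Xk,k_1\rangle=\langle yk,k_1\rangle$. Hence
\[
m(\xi)=\int_Jye^{2\xi y}\dd y\Big/\int_Je^{2\xi y}\dd y,
\]
which is strictly increasing. So every translation in $x$ is a Borel function of $\tilde X$. Let $R:A^2_0\to L^2(S)$ be the restriction map. From $\tilde XR=RX$ we see that $RR^*$ commutes with $\tilde X$, and hence with the translations. The integral kernel of $RR^*$ is $K(z(s),z(s'))z'(s)\overline{z'(s')}$, and \eqref{crit} applies.
\end{proof}

From now on we are in case (A) or (B), so that $\Omega=\{u<0\}$ is a Jordan domain.

In case (B) we have $S=\Sigma$. To see this, note that $z(s)\to\zeta_0$ as $s$ tends to a boundary point of $S$ in $\Sigma$. By Rad\'o's theorem \cite[Chapter 12]{Rud}, the function $z(s)-\zeta_0$, extended by zero, is analytic on $\Sigma$. So $\Sigma\setminus S$ is discrete. It is also a union of half-lines, and hence it is empty.

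Put $\Xi=\mathbb Z$ in case (A) and $\Xi=\R$ in case (B), and let $\Xi_\pm$ be the strictly positive and strictly negative parts of $\Xi$. For $h\in A^2_0$ or $h\in A^2(\Omega)$ write
\[
k_h(s)=\int_\Xi\hat h(\xi)e^{-i\xi s}\dd\xi,\qquad\text{so that}\quad\int|k_h(x+iy)|^2\dd x=2\pi\int_\Xi|\hat h|^2e^{2\xi y}\dd\xi .
\]
In case (A), Cauchy's theorem gives $\hat h(0)=0$. For $f\in L^2(\Xi)$ with bounded support, define $\ell f\in A^2(\Omega)$ by $\langle h,\ell f\rangle=\int\hat h\bar f\dd\xi$. Also put $\check f(\xi)=\overline{f(-\xi)}$. The next identity is a form of the area theorem and the symmetry of the Grunsky coefficients (compare \cite[Chapter 3]{Pom}).

\begin{lemma}\label{grunsky}
For $f$ as above, $\displaystyle\|\ell f\|^2-\|\ell\check f\|^2=\frac1\pi\int_\Xi\xi|f(\xi)|^2\dd\xi$.
\end{lemma}

\begin{proof}
Let $\chi(y)$ be smooth and real, with $\chi(0)=1$ and $\chi=0$ for $y\le-\delta/2$. Put $v=\chi(y)\int f(\xi)e^{-i\xi x}\dd\xi$ on $U\cap\Omega$, and $v=0$ on the rest of $\Omega$. Then $v\in H^1(\Omega)$, and $\bar v$ is obtained from $\check f$ in the same way. The Fourier transforms in $x$ of $\partial_sv$ and $\partial_{\bar s}v$ are $-\frac i2(\xi\chi+\chi')f$ and $-\frac i2(\xi\chi-\chi')f$. Integrating over $-\delta<y<0$, we obtain
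\[
\langle h,\partial v\rangle=\pi i\int\hat h\bar f\dd\xi\quad(h\in A^2(\Omega)),\qquad\|\partial v\|^2-\|\partial\bar v\|^2=\pi\int\xi|f|^2\dd\xi .
\]
Write $v=v_0+v_1$ with $v_0\in H^1_0(\Omega)$ and $v_1$ harmonic. Then $\partial v_0$ and $\partial\bar v_0$ are orthogonal to $A^2(\Omega)$ and have equal norms. By the first formula, $\partial v_1=-\pi i\,\ell f$ and $\partial\bar v_1=-\pi i\,\ell\check f$. The second formula now gives the result.
\end{proof}

For a Borel set $\Delta\subset\Xi$, let $E(\Delta)$ be the projection in $A^2_0$ whose kernel is $\{h:\hat h=0\text{ on }\Delta\}$.

\begin{lemma}\label{pvm}
Each $E(\Delta)$ belongs to $\M$. The restrictions of $E$ to $\Xi_+$ and to $\Xi_-$ are projection-valued measures.
\end{lemma}

\begin{proof}
Define a bounded operator $Q(\Delta)$ on $A^2_0$ by $\langle Q(\Delta)h,h\rangle=\int_\Delta|\hat h|^2\dd\xi$. Its range projection is $E(\Delta)$. Let $X$ be a self-adjoint element of the commutant $\M'$. It commutes with $T_{b(u)}$ for all $b$ supported in $J$, so
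\[
\int_\Xi\big(\widehat{Xh}\,\overline{\hat g}-\hat h\,\overline{\widehat{Xg}}\big)e^{2\xi y}\dd\xi=0\qquad(y\in J,\ h,g\in A^2_0).
\]
By uniqueness of the Laplace transform, the integrand vanishes. So $X$ commutes with $Q(\Delta)$, and both $Q(\Delta)$ and $E(\Delta)$ lie in $\M''=\M$.

The map $E$ takes countable unions to suprema. So it remains to show that $E(\Delta)E(\Delta')=0$ when $\Delta,\Delta'$ are disjoint and lie in a compact subset of $\Xi_+$ or of $\Xi_-$.

The restriction map $R:A^2_0\to A^2(\Omega)$ is injective with dense range. Thus $R=V|R|$, where $V$ is unitary and $|R|^2=T_{1_\Omega}\in\M$. Let $\ell_\Delta$ be the restriction of $V^*\ell$ to $L^2(\Delta)$. Then $Q(\Delta)=|R|\ell_\Delta\ell_\Delta^*|R|$. Since $|R|$ is injective and belongs to $\M$, the operator $\ell_\Delta\ell_\Delta^*$ commutes with $\M'$. So it belongs to $\M$, and it has the same range projection as $Q(\Delta)$. That is, $E(\Delta)$ projects onto the closure of $V^*\ell L^2(\Delta)$.

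Suppose $\Delta,\Delta'\subset\Xi_+$. By Lemma \ref{grunsky}, $\ell$ is bounded below on $L^2(\Delta\cup\Delta')$. So the ranges of $E(\Delta)$ and $E(\Delta')$ intersect trivially. The two projections commute, and therefore their product is zero. For $f\in L^2(\Delta)$ and $g\in L^2(\Delta')$, polarizing Lemma \ref{grunsky} now gives $\langle\ell\check g,\ell\check f\rangle=\langle\ell f,\ell g\rangle=0$. Hence $E(-\Delta)E(-\Delta')=0$ as well.
\end{proof}

\begin{lemma}\label{expand}
There are a measure space $(\Lambda,\mu)$ and nonconstant analytic functions $F_\lambda$ on $\D$, $\lambda\in\Lambda$, with the following properties.
\begin{enumerate}
\item $K(z,z)=\int|F_\lambda'(z)|^2\dd\mu$, and $\int|F_\lambda^{(j)}(z)|^2\dd\mu<\infty$ for all $j\geq1$. Every $h\in A^2_0$ has the form $h(z)=\int\tilde h(\lambda)F_\lambda'(z)\dd\mu$ with $\tilde h\in L^2(\mu)$.
\item On $U$ we have $F_\lambda(z(s))=g_\lambda(s)$, where
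\[
g_\lambda(s)=a_\lambda e^{-i\xi_\lambda s}+b_\lambda e^{i\sigma_\lambda s}.
\]
Here $\xi_\lambda,\sigma_\lambda\in\Xi_+\cup\{0\}$, and a term with zero frequency is absent.
\item In case \emph{(A)}, $\xi_\lambda=1$ for some $\lambda$. In case \emph{(B)}, if $\xi_\lambda>0$ for all $\lambda$, then $\xi_\lambda$ takes uncountably many values.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $A_\pm=\int_{\Xi_\pm}\xi\dd E$. These self-adjoint operators commute. So there is a unitary map $h\mapsto\tilde h$ onto some $\sigma$-finite $L^2(\Lambda,\mu)$ that turns $A_+$ and $-A_-$ into multiplication by functions $\xi_\lambda$ and $\sigma_\lambda$ with values in $\Xi_+\cup\{0\}$.

Let $(\epsilon_n)$ be the orthonormal basis of monomials. Since $\sum r^n\|\tilde\epsilon_n\|^2<\infty$ for $r<1$, the series
\[
e_\lambda(z)=\sum_n\overline{\tilde\epsilon_n(\lambda)}\,\epsilon_n(z)
\]
defines an analytic function on $\D$ for almost every $\lambda$. The function $\lambda\mapsto\overline{e_\lambda(z)}$ is the image of $K(\cdot,z)$. This gives (1) for any primitives $F_\lambda$ of $e_\lambda$, and it shows that $e_\lambda\ne0$ for almost every $\lambda$.

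By Lemma \ref{pvm}, $\widehat{A_\pm h}=\xi\hat h$ on $\Xi_\pm$. Let $\tilde h$ be supported where $\xi_\lambda$ and $\sigma_\lambda$ are bounded. Checking $\Xi_+$ and $\Xi_-$ separately, we find that
\[
(i\partial_s)^2k_h-i\partial_sk_{(A_++A_-)h}+k_{A_+A_-h}=0 .
\]
As $\tilde h$ is arbitrary, $(i\partial_s-\xi_\lambda)(i\partial_s+\sigma_\lambda)k_{e_\lambda}=0$ for almost every $\lambda$.

If $\tilde h$ is moreover supported in $\{\sigma_\lambda=0\}$, then $\hat h=0$ on $\Xi_-$. So $i\partial_sk_{e_\lambda}=\xi_\lambda k_{e_\lambda}$ almost everywhere on that set. The set $\{\xi_\lambda=0\}$ is treated in the same way, and the intersection of the two sets is null. After discarding a null set and choosing the constants of integration, we obtain (2).

Finally, $E(\{1\})\ne0$ in case (A) by Lemma \ref{grunsky}, while $E$ vanishes on countable sets in case (B). This gives (3).
\end{proof}

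We next continue the function $s$ from $U$ to the whole disk.

\begin{lemma}\label{continue}
Let $g(s)=ae^{-i\xi s}+be^{i\sigma s}$ with $a,b\neq0$ and $\xi,\sigma>0$, and let $F$ be analytic and nonconstant on $\D$. Suppose $z_1\in\D$, and that $s(z)$ is a continuous solution of $g(s(z))=F(z)$ on a segment $[z_*,z_1)\subset\D$.
\begin{enumerate}
\item $s(z)$ has a finite limit $s_1$ as $z\to z_1$.
\item Suppose that $s(z)$ is analytic along the end of the segment but does not continue analytically to $z_1$. Then $g'(s_1)=0$, and continuation once around $z_1$ replaces $s$ by $\iota(s)$. Here $\iota$ is the nontrivial analytic involution near $s_1$ that fixes $s_1$ and satisfies $g\circ\iota=g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $g(s(z))$ is bounded, so is $\im s(z)$. Suppose that $s(z)$ has no finite limit. Then it runs through a sequence of arcs of a fixed positive diameter on which $g$ tends uniformly to $F(z_1)$. Translation by $2\pi/(\xi+\sigma)$ multiplies $g$ by a unimodular constant, so we may translate these arcs into a compact set. A Hausdorff limit of a subsequence is a nondegenerate continuum on which $g$ is constant. This is impossible, and (1) follows.

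If $g'(s_1)\ne0$, then $s$ continues to $z_1$ by the inverse function theorem. Otherwise $g''(s_1)\ne0$, and $g-g(s_1)=\psi^2$ for a local coordinate $\psi$ at $s_1$. Then $\psi(s(z))$ is a square root of $F(z)-F(z_1)$. It either continues to $z_1$ or changes sign around $z_1$.
\end{proof}

\begin{proposition}\label{uniform}
Suppose that $a_\lambda b_\lambda\ne0$ for some $\lambda$. After adding a complex constant to $s$, there is a choice of $p(s)\in\{s,\ s^2,\ \cos s\}$ with the following properties. The function $p(s(z))$ extends to an analytic function $\varphi$ on $\D$, and $g_\lambda=\Phi_\lambda\circ p$ with $\Phi_\lambda$ entire for every $\lambda$.
\end{proposition}

\begin{proof}
Fix $\lambda_0$ with $a_{\lambda_0}b_{\lambda_0}\ne0$, and fix $z_*\in U$. If $s$ continues analytically along every segment from $z_*$, then it extends to $\D$, and we take $p(s)=s$.

Otherwise we apply Lemma \ref{continue} to $g_{\lambda_0}$ and obtain a point $s_1$ and an involution $\iota$. The identities $g_\lambda(s(z))=F_\lambda(z)$ persist under continuation, and each $F_\lambda$ is single-valued. So $g_\lambda\circ\iota=g_\lambda$ for every $\lambda$. In particular $g_\lambda'(s_1)=0$, and both terms of $g_\lambda$ are present.

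We may assume that $s_1=0$. Put $s=i\tau$, $d=\xi_\lambda-\sigma_\lambda$ and $q=\xi_\lambda\sigma_\lambda$. Then $g_\lambda$ is a multiple of $\sigma_\lambda e^{\xi_\lambda\tau}+\xi_\lambda e^{-\sigma_\lambda\tau}$. So $g_\lambda-g_\lambda(0)$ is a multiple of
\[
G=\frac{\tau^2}2+d\,\frac{\tau^3}6+(d^2+q)\frac{\tau^4}{24}+(d^3+2dq)\frac{\tau^5}{120}+\cdots .
\]
Let $G_1,d_1,q_1$ correspond to another $\lambda$. Both $G$ and $G_1$ are invariant under $\iota$, so $G_1=G+\gamma G^2+O(\tau^6)$ for some $\gamma$. Comparing the coefficients of $\tau^3$, $\tau^4$ and $\tau^5$, we get
\[
d_1=d,\qquad\gamma=\frac{q_1-q}{6},\qquad\frac{d(q_1-q)}{60}=\frac{d(q_1-q)}{36}.
\]
The pair $(d,q)$ determines $g_\lambda$ up to a factor, and $A^2_0$ is infinite dimensional. So $q$ is not the same for all $\lambda$, and it follows that $d=0$. Thus every $g_\lambda$ is a multiple of $\cos\xi_\lambda s$.

In case (A) the numbers $\xi_\lambda$ are integers and one of them is $1$. So we can take $p(s)=\cos s$.

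In case (B) we take $p(s)=s^2$, and then $g_\lambda=\Phi_\lambda\circ p$ with $\Phi_\lambda$ entire and $\Phi_\lambda'(0)\ne0$. Suppose that $\varphi=s^2$ has been continued along $[z_*,z_2)$. By Lemma \ref{continue}(1), a continuous square root of $\varphi$ on this segment has a limit $s_2$. If $s_2=0$, then $\varphi$ continues to $z_2$ because $\Phi_{\lambda_0}'(0)\neq0$. If $s_2\ne0$ and $\varphi$ does not continue to $z_2$, then the argument above shows that $\sin\xi_\lambda s_2=0$ for all $\lambda$. This contradicts Lemma \ref{expand}(3). Hence $\varphi$ continues along every segment from $z_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Sufficiency is contained in Proposition \ref{model}. For necessity, by Lemmas \ref{global} and \ref{caseC} we need only show that in cases (A) and (B) the curves $\Gamma_t$ belong to a model family. If $a_\lambda b_\lambda=0$ for all $\lambda$, then
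\[
K(z(s),z(s))|z'(s)|^2=\int|g_\lambda'(s)|^2\dd\mu
\]
depends only on $y$, and \eqref{crit} applies.

Otherwise take $p$, $\varphi$ and $\Phi_\lambda$ from Proposition \ref{uniform}, so that $F_\lambda=\Phi_\lambda\circ\varphi$ on $\D$. If $\varphi(z_1)=\varphi(z_2)$, then Lemma \ref{expand}(1) gives $\int_{z_1}^{z_2}h\dd z=0$ for all $h\in A^2_0$. So $\varphi$ is injective, and it maps $\D$ conformally onto a domain $G\ne\C$. The Bergman kernel of $G$ satisfies
\[
K_G(w,w)=\int|\Phi_\lambda'(w)|^2\dd\mu\qquad(w\in G).
\]

Let $\Sigma_1$ be the smallest open horizontal strip containing $p^{-1}(G)$; a half-plane or $\C$ is allowed here. We claim that $G=p(\Sigma_1)$. Take $s_1,s_2\in p^{-1}(G)$ and a compact subset $C$ of $\{\im s_1<y<\im s_2\}$. We show that
\begin{equation}\label{three}
\sup_C|g_\lambda'|\le c\sum_{j=1}^2\big(|g_\lambda'(s_j)|+|g_\lambda''(s_j)|\big),
\end{equation}
with $c$ independent of $\lambda$. Write $k=g_\lambda'$, $\xi=\xi_\lambda$ and $\sigma=\sigma_\lambda$.

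If $\xi+\sigma<1$, then $k$ solves a second order linear equation with uniformly bounded constant coefficients, and \eqref{three} follows. If $\xi+\sigma\geq1$, the two exponential terms of $k$ are
\[
\frac{\sigma k+ik'}{\xi+\sigma}\qquad\text{and}\qquad\frac{\xi k-ik'}{\xi+\sigma},
\]
and each is bounded by $|k|+|k'|$. The modulus of the first is a nondecreasing function of $y$, and that of the second is a nonincreasing function of $y$. Estimating them at $s_2$ and $s_1$, respectively, gives \eqref{three}.

By Lemma \ref{expand}(1), the right side of \eqref{three} belongs to $L^2(\mu)$. We have $g_\lambda'=\Phi_\lambda'(p)p'$. Using the maximum principle near the zeros of $p'$, we conclude that $\int|\Phi_\lambda'|^2\dd\mu$ is locally bounded on the domain $p(\Sigma_1)\supset G$. On the other hand, Koebe's theorem gives
\[
K_G(w,w)\ge\frac1{16\pi\operatorname{dist}(w,\partial G)^2}.
\]
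So $G$ has no boundary point in $p(\Sigma_1)$, and the claim follows.

If $p(s)=s$, then $G$ is a horizontal strip or half-plane. If $p$ is even, then $\Sigma_1=\{|y|<y_1\}$ with $y_1<\infty$, and $G$ is the inside of a parabola or an ellipse. In each case $\varphi(\Gamma_t)$ is the image under $p$ of a horizontal line. So the curves $\Gamma_t$ belong to a model family.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Sufficiency follows from Proposition \ref{model}. Conversely, let $u\in\mathcal A$ be admissible. The powers of $u$ lie in $\mathcal A$. So $\mathfrak T_\alpha(u)$ is commutative, and it commutes with $T_f$ for each $f\in\mathcal A$. By Theorem \ref{thm1} or \ref{thm2}, $u$ is constant on the curves of a model family allowed for this $\alpha$. As in Lemma \ref{global}, $\mathfrak T_\alpha(u)$ then contains two operators of the kind used in Proposition \ref{model}, and that proposition applies to $f$.
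\end{proof}

\begin{remark}
Let $\varphi$ map $\D$ conformally onto the inside of an ellipse with foci $\pm1$, and put $u=|\varphi-1|+|\varphi+1|$. On $A^2_0$, every $T_{b\circ u}$ is diagonal in the orthogonal basis $(U_j\circ\varphi)\varphi'$, where the $U_j$ are the Chebyshev polynomials of the second kind. The function $u$ is not invariant under any one-parameter group, since its level set $\{u=2\}$ is a nondegenerate compact arc. So by Theorem \ref{thm1} the operators $T_u,T_{u^2},\dots$ commute pairwise on $A^2_\alpha$ only for $\alpha=0$.
\end{remark}

\begin{remark}
For functions that are merely smooth, our proofs use the connectedness of the level sets in one band. We do not know whether this hypothesis can be dropped. Proposition \ref{local} does not need it, and neither does the real-analytic case of Theorem \ref{thm1}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AC}
S. Axler and \v{Z}. \v{C}u\v{c}kovi\'c, \emph{Commuting Toeplitz operators with harmonic symbols}, Integral Equations Operator Theory \textbf{14} (1991), 1--12.

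\bibitem{ACR}
S. Axler, \v{Z}. \v{C}u\v{c}kovi\'c, and N. V. Rao, \emph{Commutants of analytic Toeplitz operators on the Bergman space}, Proc. Amer. Math. Soc. \textbf{128} (2000), 1951--1953.

\bibitem{BLY}
A. Bouhali, I. Louhichi, and A. Yousef, \emph{Commuting Toeplitz operators with biharmonic symbols}, arXiv:2604.18650.

\bibitem{Bram}
J. Bram, \emph{Subnormal operators}, Duke Math. J. \textbf{22} (1955), 75--94.

\bibitem{BH}
A. Brown and P. R. Halmos, \emph{Algebraic properties of Toeplitz operators}, J. Reine Angew. Math. \textbf{213} (1963/64), 89--102.

\bibitem{CR}
\v{Z}. \v{C}u\v{c}kovi\'c and N. V. Rao, \emph{Mellin transform, monomial symbols, and commuting Toeplitz operators}, J. Funct. Anal. \textbf{154} (1998), 195--214.

\bibitem{Gai}
D. Gaier, \emph{Lectures on complex approximation}, Birkh\"auser, Boston, 1987.

\bibitem{GQV}
S. Grudsky, R. Quiroga-Barranco, and N. Vasilevski, \emph{Commutative $C^*$-algebras of Toeplitz operators and quantization on the unit disk}, J. Funct. Anal. \textbf{234} (2006), 1--44.

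\bibitem{GPS}
B. Gustafsson, M. Putinar, and H. S. Shapiro, \emph{Restriction operators, balayage and doubly orthogonal systems of analytic functions}, J. Funct. Anal. \textbf{199} (2003), 332--378.

\bibitem{Le08}
T. Le, \emph{The commutants of certain Toeplitz operators on weighted Bergman spaces}, J. Math. Anal. Appl. \textbf{348} (2008), 1--11.

\bibitem{Le17}
T. Le, \emph{Commutants of separately radial Toeplitz operators in several variables}, J. Math. Anal. Appl. \textbf{453} (2017), 48--63.

\bibitem{LT}
T. Le and A. Tikaradze, \emph{Commutants of Toeplitz operators with harmonic symbols}, New York J. Math. \textbf{23} (2017), 1723--1731.

\bibitem{Pom}
Ch. Pommerenke, \emph{Univalent functions}, Vandenhoeck \& Ruprecht, G\"ottingen, 1975.

\bibitem{Rud}
W. Rudin, \emph{Real and complex analysis}, third ed., McGraw-Hill, New York, 1987.

\bibitem{Sze}
G. Szeg\H{o}, \emph{A problem concerning orthogonal polynomials}, Trans. Amer. Math. Soc. \textbf{37} (1935), 196--206.

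\bibitem{Vas}
N. Vasilevski, \emph{Commutative algebras of Toeplitz operators on the Bergman space}, Operator Theory: Advances and Applications, vol. 185, Birkh\"auser, Basel, 2008.

\bibitem{Wal}
J. L. Walsh, \emph{Note on the orthogonality of Tchebycheff polynomials on confocal ellipses}, Bull. Amer. Math. Soc. \textbf{40} (1934), 84--88.

\end{thebibliography}
\end{document}
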